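\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\undim{\underline\dim\,}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\brk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
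\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}

\title{Null roots and linear maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20; 13F60; 20F55}

\begin{document}

\begin{abstract}
For every quiver $Q$ without oriented cycles there is a number $N$ with the following property: a stability function which has a stable representation of dimension greater than $N$ has an infinite family of stable representations of dimension at most $N$. It follows that $Q$ has only finitely many linear maximal green sequences. We also show that the slopes of the stable representations are either dense in some interval, or accumulate only at the slopes of the null roots of finitely many affine subcategories.
\end{abstract}

\keywords{stability conditions, maximal green sequences, cluster tilting objects, Schur roots, wild quivers, imaginary cone, Coxeter transformation}

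\maketitle

\section*{Introduction}

The purpose of this paper is to determine how a straight line can pass through the semi-invariant picture of a quiver $Q$ without oriented cycles. A stability function $Z$ on $Q$ gives such a line, and the $Z$-stable representations label the walls which the line crosses. In type $\widetilde A_{n-1}$, Igusa, Todorov and Weyman \cite{ITW} describe the chambers of the picture by periodic trees. In that case a single wall, the wall of the null root, decides whether there are infinitely many stable representations.

A wild quiver has infinitely many imaginary Schur roots, and its chambers accumulate at irrational rays. So a line might cross more and more real walls while it avoids all imaginary walls, or all those of small dimension. Our main theorem says that this does not happen.

\begin{introthm}[Theorem \ref{thm: gap}]\label{A}
For every quiver $Q$ without oriented cycles there is a number $N$ so that each stability function $Z$ on $Q$ satisfies exactly one of the following.
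\begin{enumerate}
\item Every $Z$-stable module is exceptional and has dimension at most $N$.
\item There are infinitely many nonisomorphic $Z$-stable modules of dimension at most $N$.
\end{enumerate}
\end{introthm}

A maximal green sequence is \emph{linear} if its $c$-vectors are the dimension vectors of the stable modules of a stability function, in order of slope \cite{I}. These are the sequences which come from finite chambers in the theory of BPS states \cite{ACCERV}.

\begin{introthm}[Corollary \ref{cor: MGS}]\label{B}
A quiver without oriented cycles has only finitely many linear maximal green sequences. There is an algorithm which lists them.
\end{introthm}

The next theorem describes the infinite case. Here $q$ is the Tits form of $Q$.

\begin{introthm}[Theorem \ref{thm: trichotomy}]\label{C}
Every stability function on $Q$ is of exactly one of three types.
\begin{enumerate}
\item There are finitely many stable modules and all of them are exceptional.
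\item All but finitely many stable modules lie in one of finitely many subcategories of affine type. The set of slopes is infinite, and its accumulation points are the slopes of the null roots of these subcategories.
\item Some stable module has $q<0$, and the slopes are dense in an interval.
\end{enumerate}
\end{introthm}

Br\"ustle, Dupont and P\'erotin \cite{BDP} proved that the number of maximal green sequences is finite for Dynkin quivers, affine quivers and acyclic quivers with three vertices. They left open the case of wild quivers with at least four vertices. The affine result was extended to mutation classes in \cite{BHIT} and to $m$-maximal green sequences in \cite{IZ}. (The survey \cite{Ke} quotes \cite{IZ} for acyclic quivers, but the theorem there concerns tame ones.) Theorem \ref{B} answers the question of \cite{BDP} for linear sequences. There are nonlinear sequences even in finite and affine type \cite{AI,LQ}. Our proof depends on linearity and we make no claim about these.

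Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} described the sets of phases for Dynkin and affine quivers, and found, for each wild quiver, some stability conditions whose phases are dense in an arc. Theorem \ref{C} treats every stability function on the module category. Theorem \ref{A} is modeled on Masur's theorem on cylinders in flat surfaces \cite{Ma} and its uniform version \cite{Vo}, since cylinders correspond to families of stable objects \cite{BS}. For any finite dimensional algebra, Mousavand and Paquette \cite{MP} obtain a family of stable modules, for some weight, from a rational ray outside of the $g$-vector fan. In our setting the line is prescribed, it need not contain a rational point, and the bound must not depend on the line. Accumulation points of real Schur roots were studied by Paquette \cite{P}.

The three theorems come from one statement. We call a weight \emph{tame} if two general representations of the corresponding real dimension vector have no extensions (Definition \ref{def: tame}).

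\begin{introthm}[Theorem \ref{thm: core}]\label{D}
Let $Q$ be connected and let $\xi\neq0$ lie in the closed imaginary cone. Suppose that a line with positive direction passes through the weight $\brk{\xi,\cdot}$ and is tame near this point. Then $Q$ is affine and $\xi$ is a multiple of the null root.
\end{introthm}

This is proved as follows. The line must be tangent to the cone $q=0$. Tangency implies that both $\xi$ and its Coxeter transform $c\xi$ can be approximated by sums of stable dimension vectors with slopes in very short intervals, which we are free to choose. Using two such intervals in both orders we show that $\xi$ and $c\xi$ are orthogonal. In wild type, an argument in the Weyl group then shows that all coordinates of $c\xi-\xi$ have the same sign. This contradicts tangency.

The paper is arranged in four sections. Section \ref{sec1} reviews general representations, stability and perpendicular categories, and subsection \ref{ss: tame} proves two lemmas on tame weights. Section \ref{sec2} is about the imaginary cone and contains the Weyl group argument. Section \ref{sec3} proves Theorem \ref{D}, in a form which allows the direction of the line to be only nonnegative. This is needed for limits of lines. In Section \ref{sec4} we deduce Theorems \ref{C}, \ref{A} and \ref{B} and give examples.

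\section{Weights and general representations}\label{sec1}

Let $\kk$ be an algebraically closed field and let $Q$ be a quiver with vertices $1,\dots,n$ and no oriented cycles. We do not assume that $Q$ is connected. Modules are finite dimensional representations of $Q$ over $\kk$. This section fixes notation and collects the known results which we use.

\subsection{General representations}

We recall Schofield's function $\ext$ and extend it to real vectors.

Let $e_1,\dots,e_n$ be the unit vectors of $\RR^n$. We write $x\ge0$ if all coordinates of $x$ are nonnegative, and $|x|=\sum|x_i|$. Inside a linear or bilinear form we write $M$ for $\undim M$, and $|M|=\dim_\kk M$. The Euler form is $\brk{M,N}=\dim\Hom(M,N)-\dim\Ext(M,N)$. Put $q(x)=\brk{x,x}$ and $(x,y)=\brk{x,y}+\brk{y,x}$.

Let $P_i,I_i$ be the indecomposable projective and injective modules, $\tau$ the Auslander--Reiten translation and $c$ the Coxeter transformation. Then $\Ext(M,N)$ is dual to $\Hom(N,\tau M)$, and
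\begin{equation}\label{eq: Coxeter}
\brk{P_i,x}=x_i=\brk{x,I_i},\qquad \brk{x,y}=-\brk{y,cx},\qquad
\undim\tau M=c\,\undim M+\sum m_i\,\undim I_i,
\end{equation}
where $m_i$ is the multiplicity of $P_i$ as a summand of $M$.

For $\alpha,\beta\in\NN^n$ let $\ext(\alpha,\beta)$ be the minimum of $\dim\Ext(M,N)$ over modules with these dimension vectors. It is attained on a dense open set. Write $\alpha'\into\alpha$ and $\alpha\onto\alpha-\alpha'$ if every module of dimension vector $\alpha$ has a submodule of dimension vector $\alpha'$. We call $M$ \emph{general} if its submodules have no other dimension vectors. General modules form a dense open set.

\begin{thm}[{\cite[Theorems 3.3, 5.4]{S92}, and \cite{CB} in any characteristic}]\label{thm: Schofield}
We have $\alpha\into\alpha+\beta$ if and only if $\ext(\alpha,\beta)=0$. Moreover
\[
\ext(\alpha,\beta)=\max_{\alpha'\into\alpha}-\brk{\alpha',\beta}=\max_{\beta\onto\beta''}-\brk{\alpha,\beta''}.
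\]
\end{thm}

In particular, if $M$ is general and $L=M/M'$, then
\begin{equation}\label{eq: general}
\brk{M',L}\ge0,\qquad\text{that is,}\qquad \brk{M,L}\ge q(L).
\end{equation}
By the theorem, $\ext$ is homogeneous, subadditive and locally Lipschitz in each variable. So it extends to a continuous function of real vectors $\alpha,\beta\ge0$ with the same properties, and $\ext(\alpha,\beta)\ge-\brk{\alpha,\beta}$. The last formula in the theorem holds for real $\alpha$ and integral $\beta$.

We also use Kac's canonical decomposition \cite{K}. On a dense open set, $M=\bigoplus M_j$ where the dimension vectors of the $M_j$ are Schur roots and $\Ext(M_i,M_j)=0$ for $i\ne j$. The summands whose dimension vectors are real roots are \emph{exceptional}, that is, indecomposable without self-extensions.

Every $v\in\RR^n$ can be written uniquely as
\begin{equation}\label{eq: module part}
v=v^+-\pi,\qquad \pi=\sum m_i\,\undim P_i,\qquad v^+\ge0,\quad m_i\ge0,\quad m_iv_i^+=0,
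\end{equation}
as in \cite{IOTW}. Indeed, one solves for the $m_i$ one at a time, starting with the sources of $Q$. The map $v\mapsto v^+$ is continuous and piecewise linear, and it preserves integrality. We call $v^+$ the \emph{module part} of $v$.

\subsection{Stability}\label{ss: stability}

We define stable and critical modules and the line of a stability function.

A \emph{weight} is a linear form $\theta$ on $\RR^n$. It equals $\brk{v,\cdot}$ for a unique $v$, the \emph{vector} of $\theta$. Put $\|\theta\|=\max|\theta(e_i)|$. We write $\theta\ge0$ if all $\theta(e_i)\ge0$, and $\one$ for the weight $M\mapsto|M|$. Let $\cT_\theta$, resp.\ $\oT_\theta$, be the class of modules all of whose nonzero quotients have $\theta>0$, resp.\ $\theta\ge0$. Let $\cF_\theta$, resp.\ $\oF_\theta$, be the class of modules all of whose nonzero submodules have $\theta<0$, resp.\ $\theta\le0$. Then $(\cT_\theta,\oF_\theta)$ and $(\oT_\theta,\cF_\theta)$ are torsion pairs \cite{BKT}. The modules in $\oT_\theta\cap\oF_\theta$ are \emph{$\theta$-semistable}. For a fixed $M$, the conditions $M\in\cT_\theta$ and $M\in\cF_\theta$ are open in $\theta$.

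\begin{defn}
A module $S\ne0$ is \emph{$\theta$-critical} if $\theta(S)\le0$ and $\theta>0$ on all proper nonzero quotients of $S$. It is \emph{$\theta$-stable} if, in addition, $\theta(S)=0$.
\end{defn}

A module which is not in $\cT_\theta$ has a $\theta$-critical quotient. A stable module $S$ has endomorphism ring $\kk$. So $q(S)\le1$, with equality exactly when $S$ is exceptional. If $q(S)\le0$, there are infinitely many nonisomorphic $\theta$-stable modules with the same dimension vector, since they form an open set in which each orbit has codimension $1-q(S)$.

A \emph{stability function} is $Z=-\theta+\sqrt{-1}\,w$ where $\theta,w$ are weights and all $w(e_i)>0$. The \emph{slope} of $M\ne0$ is $\mu(M)=-\theta(M)/w(M)$. The \emph{line} of $Z$ consists of the weights
\[
\theta_s=\theta+sw,\qquad s\in\RR .
\]
A module $S$ is \emph{$Z$-stable} if it is $\theta_s$-stable for $s=\mu(S)$. Equivalently, its proper nonzero quotients have smaller slope. If $S$ is $\theta_s$-critical, these quotients have slope less than $s\le\mu(S)$. Therefore:
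\begin{equation}\label{eq: critical}
\text{a module which is critical for a weight on the line of $Z$ is $Z$-stable.}
\end{equation}

We keep the notation $\theta_s$ when $w$ is only nonnegative. The next lemma is the Harder--Narasimhan filtration in this setting.

\begin{lem}\label{lem: HN}
Let $w\ge0$, $a\le b$ and $M\in\oF_{\theta_a}\cap\oT_{\theta_b}$. Then there is a filtration $0=M_0\subset\dots\subset M_r=M$ so that $M_j/M_{j-1}$ is $\theta_{s_j}$-stable, where $a\le s_1\le\dots\le s_r\le b$.
\end{lem}

\begin{proof}
Let $M\ne0$ and let $s$ be the least number in $[a,b]$ for which some nonzero submodule has $\theta_s\ge0$. Then $M\in\oF_{\theta_s}$, and a minimal such submodule $M_1$ is $\theta_s$-stable. Since $M/M_1\in\oF_{\theta_s}\cap\oT_{\theta_b}$, the lemma follows by induction.
\end{proof}

\subsection{Cluster cones and perpendicular categories}

We recall how a rigid summand is removed from a weight.

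A \emph{rigid object} is $T=T_0\oplus P[1]$ where $P$ is projective and $\Ext(T_0,T_0)=0=\Hom(P,T_0)$. We ignore multiplicities of summands. If $T$ has $n$ summands it is a \emph{cluster tilting object}. Let $C(T)$ be the set of weights whose vectors are nonnegative combinations of the dimension vectors of the summands of $T$, where $\undim P[1]=-\undim P$. Such weights are called \emph{rigid}. When $T$ is cluster tilting, $C(T)$ is a \emph{cluster cone}. Every $C(T)$ is a face of a cluster cone.

Let $\tau T$ be the sum of $\tau T_0$ and the modules $I_i$ for the summands $P_i$ of $P$. Put
\[
T^\perp=\{M:\Hom(T_0,M)=0=\Hom(M,\tau T)\},\qquad
\cN(T)=\{\theta: T_0\in\cT_\theta,\ \tau T\in\cF_\theta\}.
\]
The set $\cN(T)$ is open.

The right or left perpendicular category of an exceptional sequence of length $m$ is closed under kernels, cokernels and extensions, and it is equivalent to the module category of a quiver with $n-m$ vertices and no oriented cycles \cite{GL,S91}. This applies to $T^\perp$, with $m$ the number of summands of $T$. We apply our terminology to such categories, and we restrict weights and the Euler form to them. We call such a category \emph{affine} if its quiver is an orientation of an extended Dynkin diagram.

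\begin{thm}[{\cite{J}, \cite{BST}, \cite[Proposition 3.11, Theorem 3.17, Section 4]{A}}]\label{thm: reduction}
Let $T$ be a rigid object.
\begin{enumerate}
\item If $\theta$ lies in the relative interior of $C(T)$, then $\cT_\theta$ is the class of modules generated by $T_0$, $\cF_\theta$ is the class of modules cogenerated by $\tau T$, and $T^\perp$ is the category of $\theta$-semistable modules.
\item There is a bijection $U\mapsto U'$ from the cluster tilting objects having $T$ as a summand to the cluster tilting objects of $T^\perp$. A weight $\theta\in\cN(T)$ lies in a cluster cone $C(U)$ if and only if $T$ is a summand of $U$ and the restriction of $\theta$ to $T^\perp$ lies in $C(U')$.
\item If no weight in some neighborhood of $\theta$ has a nonzero semistable module, then $\theta$ lies in the interior of a cluster cone.
\end{enumerate}
\end{thm}

By (1), the weights in one cluster cone have only finitely many stable modules in total, and these are exceptional.

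\begin{lem}\label{lem: reduction}
Let $\theta\in\cN(T)$. Then every $\theta$-critical object of $T^\perp$ is a $\theta$-critical module, and the $\theta$-stable modules are exactly the $\theta$-stable objects of $T^\perp$.
\end{lem}

\begin{proof}
Let $S$ be critical in $T^\perp$ and let $L$ be a proper nonzero quotient module of $S$. Let $L'\subseteq L$ be the largest submodule generated by $T_0$. Then $L'\in\cT_\theta$, and $L/L'$ is a proper quotient of $S$ in $T^\perp$. So $\theta(L)>0$. For the second statement it remains to note that a semistable module lies in $T^\perp$, by the definition of $\cN(T)$.
\end{proof}

\begin{lem}\label{lem: subquiver}
Let $Q'$ be a full subquiver of $Q$ and let $T$ be a rigid object. There is a rigid object $\overline T$ for $Q'$ so that $\overline T{}^\perp$ consists of the modules in $T^\perp$ with support in $Q'$, and restriction of weights sends $C(T)$ into $C(\overline T)$ and $\cN(T)$ into $\cN(\overline T)$.
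\end{lem}

\begin{proof}
View $T$ as a two-term complex of projective modules and put $\overline T=T\otimes_{\kk Q}\kk Q'$. This is rigid since $\Hom(T,T[1])\to\Hom(\overline T,\overline T[1])$ is onto. Also, $\overline T_0$ is the largest quotient of $T_0$ with support in $Q'$, and $\tau\overline T$ is the largest submodule of $\tau T$ with support in $Q'$. The statements follow.
\end{proof}

\begin{lem}\label{lem: shifted}
Let $\theta$ have vector $v=v^+-\pi$ as in \eqref{eq: module part}.
\begin{enumerate}
\item If $m_i>0$ then $\theta\in\cN(P_i[1])$.
\item If $L\in\oT_\theta$ then $\brk{\pi,L}=0$ and $\ext(v^+,\undim L)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $0\ne N\subseteq I_i$. Then $\brk{M,N}\le\dim\Hom(M,I_i)$ for all $M$, so $\brk{x,N}\le x_i$ for all $x\ge0$. Thus $\theta(N)\le v_i^+-m_i<0$.

(2) If $m_i>0$ then $\Hom(L,I_i)=0$ by (1). So $\brk{\pi,L}=0$, and $\brk{v^+,\cdot}=\theta\ge0$ on the quotients of $L$. Now apply Theorem \ref{thm: Schofield}.
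\end{proof}

\subsection{Tame weights}\label{ss: tame}

We extend the tame presentations of Derksen and Fei \cite{DF} to real weights, and compare tameness with the sign of $q$ on critical modules.

\begin{defn}\label{def: tame}
A weight with vector $v$ is \emph{tame} if $\ext(v^+,v^+)=0$.
\end{defn}

The tame weights form a closed set which contains the rigid weights.

\begin{lem}\label{lem: tame criterion}
Let $\theta_k\to\theta$ and $N_k\to\infty$. Suppose that $q(S)\ge0$ for every $\theta_k$-critical module $S$ with $|S|\le N_k$. Then $\theta$ is tame.
\end{lem}

\begin{proof}
Take a weight $\theta'$ with rational vector $u$ so that $\theta'(e_i)<\theta(e_i)$ for all $i$. Choose $m>0$ with $mu$ integral, and a general module $M$ of dimension vector $mu^+$. On the quotients of $M$ we have $m\theta'=\brk{M,\cdot}$.

Let $k$ be large. If $M$ had a $\theta_k$-critical quotient $S$, then \eqref{eq: general} would give
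\[
0\le q(S)\le\brk{M,S}=m\theta'(S)<m\theta_k(S)\le0.
\]
So $M\in\cT_{\theta_k}$, and therefore $M\in\oT_\theta$. By Theorem \ref{thm: Schofield},
\[
\ext(u^+,u^+)=\tfrac1m\max_{M\onto L}-\theta'(L)\le\|\theta-\theta'\|\,|u^+| .
\]
Now let $\theta'$ tend to $\theta$.
\end{proof}

The next proof uses the fact that multiples of a stable root with $q<0$ are stable \cite{DW}. It was suggested by the expansion property of general representations \cite{R}.

\begin{lem}\label{lem: tame stable}
If $\theta$ is tame then every $\theta$-stable module $S$ has $q(S)\ge0$.
\end{lem}

\begin{proof}
Let $\beta=\undim S$ and suppose that $q(\beta)<0$. For a small rational $\epsilon>0$, the weight $\theta'=\theta-\epsilon\brk{\beta,\cdot}$ is positive on all nonzero quotients of $S$, including $S$. Choose $\delta>0$ so that $S\in\cT_{\theta'-\delta\one}$.

\emph{Claim:} There is $L\in\cT_{\theta'-\delta\one}$ with $\theta(L)<0$.

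Let $G$ be general of dimension vector $m\beta$. Each submodule of $G$ has the dimension vector of a submodule of $S^m$. So it has $\theta\le0$, with equality only for dimension vectors $j\beta$. The values $0<j<m$ are excluded by \eqref{eq: general}. Thus $G$ is $\theta$-stable. Let $G'$ be a maximal submodule of $G$. For large $m$ we have $(\theta'-\delta\one)(G')>0$. So the largest submodule $L$ of $G'$ in $\cT_{\theta'-\delta\one}$ is nonzero. It is a proper submodule of $G$, which proves the claim.

Let $v$ be the vector of $\theta$ and put $x=\epsilon\beta+t\,\undim L$, with $t>0$ small and rational. Then $S$ and $L$ lie in $\cT_{\brk{u-x,\cdot}}$ for every rational vector $u$ near $v$. Write $u-x=\alpha-\pi$ as in \eqref{eq: module part}. By Lemma \ref{lem: shifted}(2), $\brk{\pi,x}=0$ and $\ext(\alpha,x)=0$. So $u^+=\alpha+x$ and, after clearing denominators, $u^+\onto x$. Hence $\ext(u^+,u^+)\ge-\brk{u,x}$. Letting $u\to v$ we get $\ext(v^+,v^+)\ge-t\,\theta(L)>0$, a contradiction.
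\end{proof}

\section{The imaginary cone}\label{sec2}

In this section we show that a weight without rigid summands has its vector in the imaginary cone. We then study the isotropic vectors of this cone which are orthogonal to their Coxeter transforms. See \cite[Chapters 3--5]{Kbook} for root systems and \cite{Dy} for the general theory of the imaginary cone.

\subsection{Definition and exceptional summands}

Let $W$ be the Weyl group, generated by the reflections $s_i(x)=x-(x,e_i)e_i$. For a real root $\beta$ let $s_\beta(x)=x-(x,\beta)\beta$. The element $c\in W$ is the product of all $s_i$ in some order. Each element of $W$ makes only finitely many positive roots negative, and these roots are real.

\begin{defn}
The \emph{closed imaginary cone} is $\cI=\{x\in\RR^n: gx\ge0\text{ for all }g\in W\}$. A \emph{coordinate form} is a linear form $x\mapsto(gx)_i$ with $g\in W$.
\end{defn}

Thus $\cI$ is a closed convex $W$-invariant cone which contains the positive imaginary roots. A coordinate form is nonnegative on $\cI$ and on all but finitely many positive roots.

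\begin{lem}\label{lem: cone}
Let $x,y\in\cI$.
\begin{enumerate}
\item $q(x)\le0$, and no connected component of the support of $x$ is Dynkin.
\item If $q(x)=0$ then $(x,y)\le0$.
\item If $q(x)=0=(x,y)$ then $(x,\beta)(y,\beta)\ge0$ for every real root $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $z\in Wx$ with $|z|<\inf_g|gx|+\epsilon$. Then $(z,e_i)<\epsilon$ for all $i$, so $(x,x)=\sum z_i(z,e_i)\le\epsilon|z|$. Let $\epsilon\to0$. On a Dynkin component of the support, the longest element of its Weyl group would make $x$ negative.

(2) We have $t(x,y)+q(y)=q(tx+y)\le0$ for all $t>0$.

(3) By (2), $0\ge(s_\beta x,y)=-(x,\beta)(y,\beta)$.
\end{proof}

We say that an exceptional module $T$ is a \emph{summand} of a real vector $v$ if $v=a\,\undim T+u$, where $a>0$, $u\ge0$ and $\ext(\undim T,u)=0=\ext(u,\undim T)$.

\begin{lem}\label{lem: summand}
Let $\theta$ be a weight with vector $v$.
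\begin{enumerate}
\item If $v\ge0$ and $v\notin\cI$, then $v$ has an exceptional summand.
\item If $T$ is a summand of $v$, then $\theta\in\cN(T)$.
\end{enumerate}
Consequently, either $v\in\cI$ or $\theta\in\cN(T)$ for some rigid object $T\ne0$.
\end{lem}

\begin{proof}
(1) Some coordinate form is negative on $v$. Choose $\alpha_j\in\NN^n$ with $\alpha_j/j\to v$. Only finitely many positive roots, all of them real, have negative value under this form. So, for some $a>0$ and infinitely many $j$, one fixed real root occurs at least $aj$ times in the canonical decomposition of $\alpha_j$. The corresponding exceptional module is a summand of $v$, since $\ext$ is continuous.

(2) If $L\ne0$ is a quotient of $T$, then $\brk{T,L}=\dim\Hom(T,L)>0$ and $\brk{u,L}\ge-\ext(u,\undim T)=0$. If $0\ne L\subseteq\tau T$, then $\brk{T,L}=-\dim\Hom(L,\tau T)<0$. Also $\brk{M,L}\le\dim\Hom(M,\tau T)=\dim\Ext(T,M)$ for all $M$, so $\brk{u,L}\le\ext(\undim T,u)=0$.

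The last statement follows from (1), (2) and Lemma \ref{lem: shifted}(1).
\end{proof}

\subsection{Descents}

We lower a vector by simple reflections, as in the numbers game of Mozes \cite{Mo}. For irrational vectors the process need not stop.

A \emph{descent} of $x\in\cI$ is a sequence $x=x^0\ge x^1\ge\cdots$ so that each term is equal to the preceding one or is obtained from it by a simple reflection, and so that the limit $x^\infty$ satisfies $(x^\infty,e_j)\le0$ for all $j$. We say that the vertex $j$ is \emph{used} at a step if the $j$th coordinate drops at that step. Every $x\in\cI$ has a descent: at each step reflect at a vertex where $(x^k,e_j)$ is largest, as long as this number is positive.

Suppose that $q(x)=0$. Then $\sum x^\infty_j(x^\infty,e_j)=0$, so $(x^\infty,e_j)=0$ on the support of $x^\infty$. Thus each component of this support is affine, and $x^\infty$ is a positive combination of the null roots of the components.

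\begin{lem}\label{lem: descent}
Let $x\in\cI$ with $q(x)=0$. Suppose that $x$ has a descent whose terms all have the same support $S$. Then a coordinate form which vanishes on $x$ vanishes on the span $\RR^S$ of the $e_j$ with $j\in S$.
\end{lem}

\begin{proof}
Let $f_0$ be the form. Put $f_{k+1}=f_k\circ s_j$ if $j$ is used at step $k$, and $f_{k+1}=f_k$ if no vertex is used. Then $f_k$ is a coordinate form and $f_k(x^k)=0$. If $j$ is used at step $k$, then
\[
0\le f_k(x^{k+1})=-(x^k,e_j)\,f_k(e_j),
\]
so $f_k(e_j)\le0$. If $f_k(e_j)=0$ then $f_{k+1}=f_k$. Otherwise $f_{k+1}$ is negative on one less positive root than $f_k$. So $f_k$ is eventually equal to a fixed form $f$. It vanishes on $x^\infty$, and on $e_j$ whenever $j$ is used infinitely often.

Let $\eta$ be the null root of a component of the support of $x^\infty$. Since $f$ is nonnegative on all these null roots, $f(\eta)=0$. For $j$ in this component, the vectors $m\eta\pm e_j$ with $m\ge1$ are positive roots. So $f(e_j)=0$.

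Each $j\in S$ is used infinitely often or lies in the support of $x^\infty$. Therefore $f$ vanishes on $\RR^S$. So does $f_0$, since all vertices which are used lie in $S$.
\end{proof}

\subsection{The Coxeter transformation}

In this subsection $Q$ is connected and wild. Then no nonzero vector $y\ge0$ satisfies $(y,e_j)=0$ for all $j$.

\begin{lem}\label{lem: eigenvector}
Let $F\ne0$ be a closed convex $c$-invariant cone in $\cI$. Then $F$ contains an eigenvector $y$ of $c$. Its eigenvalue $\lambda$ is not $1$, and every coordinate form is positive on $y$.
\end{lem}

\begin{proof}
Brouwer's fixed point theorem gives $y$, with $\lambda>0$. Apply the simple reflections which make up $c$ to $y$, one at a time. Each of them multiplies one coordinate by $\lambda$. If $y_j=0$ for a neighbor $j$ of the support of $y$, then $s_j$ would make this coordinate positive. So $y$ has full support. If $\lambda=1$ then every $s_j$ fixes $y$, which is impossible. It follows that $q(y)=0$. Applying $c$ or $c^{-1}$ repeatedly, we obtain a descent of $y$ with limit $0$ whose terms have full support. By Lemma \ref{lem: descent}, no coordinate form vanishes on $y$.
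\end{proof}

\begin{prop}\label{prop: Coxeter}
Let $0\ne\xi\in\cI$ with $q(\xi)=0=(\xi,c\xi)$. Then the coordinates of $c\xi-\xi$ are all positive or all negative.
\end{prop}

\begin{proof}
Take a descent of $\xi+c\xi$ and apply the same reflections to $\xi$ and to $c\xi$. By Lemma \ref{lem: cone}(3), used at each step and in the limit, this gives descents of $\xi$ and $c\xi$. Their supports are eventually constant. So there is $g\in W$ for which $x=g\xi$ and $x'=gc\xi$ have descents with constant supports $S$ and $S'$. Put $h=gcg^{-1}$, so that $x'=hx$.

\emph{Claim 1:} $S$ contains every vertex.

For $i\notin S'$ the form $z\mapsto(hz)_i$ vanishes on $x$. So $h\RR^S\subseteq\RR^{S'}$ by Lemma \ref{lem: descent}. In the same way $h^{-1}\RR^{S'}\subseteq\RR^S$, so $S$ and $S'$ have the same size. No component of $S$ is Dynkin. So there is $z\ge0$ with support $S$ and $(z,e_j)\le0$ for all $j$ \cite[Theorem 4.3]{Kbook}. Such a vector is the least element of its $W$-orbit. Hence $hz\ge z$, which gives $S\subseteq S'$ and then $S=S'$. So the cone $\cI\cap g^{-1}\RR^S$ is $c$-invariant. By Lemma \ref{lem: eigenvector}, no coordinate form vanishes on it. This proves Claim 1.

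\emph{Claim 2:} The descent of $x$ uses every vertex infinitely often.

By Claim 1 it suffices to show that $x^\infty=0$. If not, the support of $x^\infty$ is a union of affine components. Since $Q$ is connected and wild, this support has a neighbor $j$ outside of it. Then $(x^\infty,e_j)<0$, so $j$ is used only finitely often. Thus $x^k_j=x^\infty_j=0$ for large $k$, contradicting Claim 1.

\emph{Claim 3:} The form $(\cdot,\cdot)$ vanishes on $F=\{y\in\cI:(y,\xi)=0\}$.

Let $y\in F$ and apply to $gy$ the reflections used in the descent of $x$. The resulting sequence decreases, by Lemma \ref{lem: cone}(3). By Claim 2 its limit is orthogonal to every $e_j$. So the limit is zero. Claim 3 follows, since the form is $W$-invariant.

Both $c\xi$ and $c^{-1}\xi$ lie in $F$. So Claim 3 gives $F\subseteq cF$ and $F\subseteq c^{-1}F$. Take an eigenvector $y\in F$ as in Lemma \ref{lem: eigenvector}, and let $\beta=\undim P_i$. By \eqref{eq: Coxeter}, $(z,\beta)=z_i-(cz)_i$ for all $z$. In particular $(y,\beta)=(1-\lambda)y_i\ne0$. If $(\xi,\beta)=0$, then $s_\beta y\in F$ and $(y,s_\beta y)=-(y,\beta)^2\ne0$, contradicting Claim 3. So $\xi_i-(c\xi)_i=(\xi,\beta)$ is nonzero. By Lemma \ref{lem: cone}(3) it has the sign of $1-\lambda$.
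\end{proof}

\section{Lines of tame weights}\label{sec3}

This section proves that a tame line can meet the imaginary cone only at a null root.

\subsection{Statement of the theorem}

\begin{thm}\label{thm: core}
Let $Q$ be connected, $0\ne\xi\in\cI$ and $\theta=\brk{\xi,\cdot}$. Let $w\ge0$ be a weight and let $Q^0$ be the full subquiver on the vertices $i$ with $w(e_i)=0$. Assume the following.
\begin{enumerate}
\item $\theta_s=\theta+sw$ is tame for all $s$ in a neighborhood of $0$.
\item The restriction of $\theta$ to $Q^0$ lies in the interior of a cluster cone of $Q^0$.
\end{enumerate}
Then $Q$ is affine and $\xi$ is a multiple of the null root.
\end{thm}

Condition (2) is empty when all $w(e_i)>0$. We keep the hypotheses of the theorem for the rest of the section. The vector of $w$ is $\omega=\sum w(e_i)\,\undim P_i\ge0$, and the vector of $\theta_s$ is $v_s=\xi+s\omega$. We measure how far a module is from being $\theta_s$-semistable by
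\[
\nu_s(M)=\max_{M'\subseteq M}\theta_s(M')+\max_{M\onto L}-\theta_s(L).
\]
Both terms are nonnegative, and the first minus the second is $\theta_s(M)$.

\subsection{Tangency}

We show that $\xi$ and $c\xi$ are approximated by modules which are semistable up to an error of second order.

\begin{lem}\label{lem: tangent}
We have $q(\xi)=0$, $w(c\xi)=w(\xi)$ and $q(v_s)=s^2q(\omega)$.
\end{lem}

\begin{proof}
Write $v_s=v_s^+-\pi_s$ as in \eqref{eq: module part}. Then $\pi_s=O(s)$ since $\xi\ge0$. For small $s$, tameness gives $q(v_s^+)\ge0$. Since $\brk{\pi_s,v_s^+}=0$ and $c\xi\ge0$,
\[
q(v_s)=q(v_s^+)+\brk{\pi_s,cv_s}\ge s\brk{\pi_s,c\omega}=O(s^2).
\]
This holds for both signs of $s$. As $q(\xi)\le0$, we get $q(\xi)=0$ and $(\xi,\omega)=0$. Finally, $(\xi,\omega)=w(\xi)-w(c\xi)$ by \eqref{eq: Coxeter}.
\end{proof}

\begin{lem}\label{lem: approximation}
There is a constant $C$ with the following property. For $z=\xi$ or $z=c\xi$, and for every small $s>0$, there are a module $M$ and a number $\epsilon>0$ so that
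\[
|\epsilon\,\undim M-z|\le Cs,\qquad \epsilon\,\nu_s(M)\le Cs^2 .
\]
\end{lem}

\begin{proof}
Fix $s$. Then $v_s\ge0$. Choose $\alpha_j\in\NN^n$ with $\alpha_j/j\to v_s$. By tameness, $\ext(\alpha_j,\alpha_j)=o(j^2)$. Take $M,M^*$ of dimension vector $\alpha_j$ so that $M$ has the canonical decomposition and both $\Ext(M,M^*)$ and $\Ext(M^*,M)$ have dimension $\ext(\alpha_j,\alpha_j)$. We show that $M$ and $\tau M$ have the required property for $\epsilon=1/j$ and large $j$.

For a quotient $L$ of $M$ we have $-\brk{\alpha_j,L}\le\dim\Ext(M^*,L)\le\ext(\alpha_j,\alpha_j)$. So $-\theta_s(L)\le o(j)$, uniformly in $L$. Hence $\nu_s(M)/j\to q(v_s)=s^2q(\omega)$. This settles the case $z=\xi$.

For a submodule $L$ of $\tau M$ we have $\brk{\alpha_j,L}\le\dim\Hom(M^*,\tau M)=\ext(\alpha_j,\alpha_j)$. So $\nu_s(\tau M)=-\theta_s(\tau M)+o(j)$. Let $m_i$ be the multiplicity of $P_i$ in $M$. By \eqref{eq: Coxeter} and $\theta_s(I_i)\ge0$,
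\[
-\theta_s(\tau M)/j\le-\brk{v_s,c\alpha_j}/j\longrightarrow q(v_s)=s^2q(\omega).
\]
If $m_i>0$ then $\Ext(M,P_i)=0$, so $m_i\le\brk{\alpha_j,P_i}=-(c\alpha_j)_i$. Since $c\xi\ge0$, this gives $m_i/j\le s|c\omega|+o(1)$. By \eqref{eq: Coxeter} again, $\undim\tau M/j=c\xi+O(s)$ for large $j$.
\end{proof}

\subsection{Limits of stable dimension vectors}

We construct a compact convex set $K$ of limits of stable dimension vectors. It will not change when the allowed interval of slopes is made shorter.

\begin{lem}\label{lem: size}
There is a constant $C$ so that $|M|\le C\,(w(M)+\nu_0(M))$ for all modules $M$.
\end{lem}

\begin{proof}
Choose $\delta>0$ so that the restrictions of $\theta$ and $\theta\pm\delta\one$ to $Q^0$ lie in the interior of one cluster cone. By Theorem \ref{thm: reduction}(1) they define the same torsion pair. So a module $N$ with support in $Q^0$ has a submodule $N'$ with $\theta(N')\ge\delta|N'|$ and $-\theta(N/N')\ge\delta|N/N'|$. Thus $\nu_0(N)\ge\delta|N|$.

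Now let $M_1\subseteq M$ be generated by the spaces at the vertices outside of $Q^0$. Then $|M_1|$ is at most a constant times $w(M)$. The quotient $M/M_1$ has support in $Q^0$, and $\nu_0(M/M_1)\le\nu_0(M)+\|\theta\|\,|M_1|$.
\end{proof}

Let $S$ be $\theta_s$-stable with $0<s\le1$. Then $\nu_0(S)\le w(S)$, so
\begin{equation}\label{eq: stable size}
|S|\le 2C\,w(S).
\end{equation}
In particular $w(S)>0$, and $S$ determines its slope $s$. For an interval $J\subset(0,1]$ let $K(J)$ be the closed convex hull of the vectors $\undim S/w(S)$, where $S$ is stable with slope in $J$. By \eqref{eq: stable size} all of these sets lie in one compact set. We take their limits in the Hausdorff metric.

\begin{lem}\label{lem: concentration}
Let $0<a_k<s_k<b_k\to0$ and $J_k=[a_k,b_k]$. Let $M_k$ be modules and $\epsilon_k>0$. Suppose that
\[
\epsilon_k\,\undim M_k\to z,\qquad \epsilon_k\,\nu_{s_k}(M_k)=o\big(\min(s_k-a_k,\,b_k-s_k)\big).
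\]
If $z\ne0$ then $K(J_k)\neq\emptyset$ for large $k$. If $K(J_k)$ converges to a nonempty set $K$, then $z\in w(z)K$.
\end{lem}

\begin{proof}
We omit the index $k$. Let $M'\subseteq M''$ be the largest submodules of $M$ in $\oT_{\theta_a}$ and $\oT_{\theta_b}$, and put $L=M/M''$. Since $M'\in\oT_{\theta_a}$ and $L\in\cF_{\theta_b}$,
\begin{align*}
(s-a)\,w(M')&\le\theta_s(M')\le\nu_s(M), & \nu_0(M')&\le\nu_s(M)+a\,w(M'),\\
(b-s)\,w(L)&\le-\theta_s(L)\le\nu_s(M), & \nu_0(L)&\le\nu_s(M)+s\,w(L).
\end{align*}
By Lemma \ref{lem: size}, $\epsilon|M'|\to0$ and $\epsilon|L|\to0$. So $z=\lim\epsilon\,\undim(M''/M')$. By Lemma \ref{lem: HN}, $M''/M'$ is filtered by stable modules with slopes in $J$.
\end{proof}

Call a sequence of intervals $J_k=[a_k,b_k]\subset(0,1]$ \emph{admissible} if $b_k\to0$ and $|J_k|/b_k^2\to\infty$, where $|J_k|=b_k-a_k$. For such a sequence, apply Lemma \ref{lem: approximation} at the midpoint of $J_k$ and then Lemma \ref{lem: concentration}. We see that $K(J_k)\neq\emptyset$ for large $k$, and that any limit $K$ of these sets satisfies
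\begin{equation}\label{eq: xi in K}
\xi\in w(\xi)K,\qquad c\xi\in w(c\xi)K.
\end{equation}

\begin{lem}\label{lem: minimal}
There is an admissible sequence $(J_k)$ and a set $K$ so that $K(J_k')\to K$ for every admissible sequence of subintervals $J_k'\subseteq J_k$.
\end{lem}

\begin{proof}
Let $\phi(K)$ be the integral of the support function of $K$ over the unit sphere. This is a continuous and strictly increasing function of nonempty compact convex sets. Let $m$ be the infimum of $\liminf\phi(K(J_k))$ over all admissible sequences. For each $k$ choose an interval with $b_k<1/k$, $|J_k|>kb_k^2$ and $\phi(K(J_k))<m+1/k$. After passing to a subsequence, $K(J_k)\to K$ and $\phi(K)=m$. Any limit of a subsequence of $K(J_k')$ is contained in $K$ and has $\phi\ge m$. So it is equal to $K$.
\end{proof}

\subsection{Orthogonality}

Fix $(J_k)$ and $K$ as in Lemma \ref{lem: minimal}. Any two extreme points of $K$ can now be approximated by stable modules with nearly equal slopes, in either order.

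\begin{prop}\label{prop: orthogonal}
$\brk{x,y}=0$ for all $x,y\in K$.
\end{prop}

\begin{proof}
We may assume that $x,y$ are extreme points of $K$. Let $m_k$ be the midpoint of $J_k$ and $h_k=b_k\sqrt{|J_k|}$. Then $h_k=o(|J_k|)$ and $h_k/b_k^2\to\infty$. So
\[
J_k'=[m_k-2h_k,\,m_k-h_k],\qquad J_k''=[m_k+h_k,\,m_k+2h_k]
\]
are admissible sequences of subintervals, and both $K(J_k')$ and $K(J''_k)$ converge to $K$. We pass to subsequences freely. By Carath\'eodory's theorem and extremality, there are stable modules $X_k,Y_k$ with slopes $s_k\in J_k'$ and $t_k\in J_k''$ so that
\[
\undim X_k/w(X_k)\to x,\qquad \undim Y_k/w(Y_k)\to y .
\]

By Lemma \ref{lem: tame stable}, stable modules with small slope have $q\in\{0,1\}$. The slopes $s_k,t_k$ are nonzero and tend to zero, so $w(X_k),w(Y_k)\to\infty$ by \eqref{eq: stable size}. Therefore $q(x)=q(y)=0$. Since $s_k<t_k$ we have $\Hom(X_k,Y_k)=0$, so $\brk{x,y}\le0$. Exchanging the roles of $x$ and $y$ gives $\brk{y,x}\le0$.

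Suppose that $\brk{x,y}<0$. Then $q(x+y)<0$. From now on we omit the index $k$. Take direct sums $X$ of copies of $X_k$ and $Y$ of copies of $Y_k$ so that $w(Y)/w(X)\to1$, and put $\epsilon=1/w(X)$. Let $E$ be a general module with the dimension vector of $X\oplus Y$. Then $\epsilon\,\undim E\to x+y$. Define $u\in(s,t)$ by $\theta_u(E)=0$. This means that $(u-s)w(X)=(t-u)w(Y)$.

Since $E$ is general, every submodule $E'\subseteq E$ satisfies
\begin{equation}\label{eq: split}
\undim E'=\undim X'+\undim Y'\qquad\text{for some }X'\subseteq X,\ Y'\subseteq Y.
\end{equation}
So $E\in\oF_{\theta_s}\cap\oT_{\theta_t}$, and Lemma \ref{lem: HN} gives a filtration of $E$ by stable modules with nondecreasing slopes in $[s,t]$. Every term $E'$ of this filtration has $\theta_u(E')\ge0$.

\emph{Claim 1:} The term $E'$ can be chosen so that $\epsilon\,w(E')$ converges to a number strictly between $0$ and $2$.

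If not, then along a subsequence a single factor $S$ of the filtration has $\epsilon\,w(S)\to2$. By \eqref{eq: stable size} the other factors contribute nothing in the limit, so $\epsilon\,\undim S\to x+y$. Then $q(S)<0$ for large $k$, contradicting Lemma \ref{lem: tame stable}.

Choose such an $E'$, and $X',Y'$ as in \eqref{eq: split}. We may assume that $\epsilon\,\undim X'$ and $\epsilon\,\undim Y'$ converge. Let $\lambda=\lim\epsilon\,w(X')$ and $\kappa=\lim\epsilon\,w(Y')$. These lie in $[0,1]$ and $0<\lambda+\kappa<2$.

\emph{Claim 2:} $\kappa\le\lambda$, $\epsilon\,\undim X'\to\lambda x$ and $\epsilon\,\undim Y'\to\kappa y$.

The inequality $\theta_u(E')\ge0$ can be written as
\[
-\theta_s(X')-\theta_t(Y')+(t-u)\,w(Y')\le(u-s)\,w(X').
\]
The three terms on the left are nonnegative. Since $(t-u)/(u-s)\to1$, we get $\kappa\le\lambda$. We also get that $-\epsilon\theta_s(X')$ and $-\epsilon\theta_t(Y')$ are at most $t-s=o(|J_k|)$. As $X$ is $\theta_s$-semistable,
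\[
\nu_s(X')=\nu_s(X/X')=-\theta_s(X').
\]
The distance from $s$ to each end of $J_k$ is at least $|J_k|/4$ for large $k$. So Lemma \ref{lem: concentration} shows that the limits of $\epsilon\,\undim X'$ and $\epsilon\,\undim(X/X')$ lie in $\lambda K$ and $(1-\lambda)K$. Their sum is the extreme point $x$. So the first limit is $\lambda x$. The same argument applies to $Y'$. This proves Claim 2.

It follows that $\lambda>0$ and $\kappa<1$. By \eqref{eq: general},
\[
0\le\lim\epsilon^2\brk{E',E/E'}=\lambda(1-\kappa)\brk{x,y}+\kappa(1-\lambda)\brk{y,x}<0 .
\]
This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: core}]
By \eqref{eq: xi in K} and Proposition \ref{prop: orthogonal}, $w\ne0$ and $(\xi,c\xi)=0$. If $Q$ were wild, Proposition \ref{prop: Coxeter} would give $w(c\xi)\ne w(\xi)$, contradicting Lemma \ref{lem: tangent}. Since $\xi\ne0$ and $q(\xi)=0$, $Q$ is not Dynkin. So $Q$ is affine and $\xi$ is a multiple of the null root.
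\end{proof}

\section{Stable modules and maximal green sequences}\label{sec4}

We apply Theorem \ref{thm: core} first to one line and then to a sequence of lines.

\subsection{The three types of stability functions}

\begin{thm}\label{thm: trichotomy}
Every stability function $Z$ satisfies exactly one of the following.
\begin{enumerate}
\item All $Z$-stable modules are exceptional. In this case there are finitely many of them.
\item Some $Z$-stable module has $q=0$ and none has $q<0$. In this case there are finitely many affine subcategories $\cA_1,\dots,\cA_r$ which together contain all but finitely many $Z$-stable modules. Their null roots $\eta_1,\dots,\eta_r$ are the dimension vectors of the nonexceptional $Z$-stable modules, and $\mu(\eta_1),\dots,\mu(\eta_r)$ are the accumulation points of the set of slopes of $Z$-stable modules.
\item Some $Z$-stable module $S$ has $q(S)<0$. In this case the slopes of the $Z$-stable modules are dense in a neighborhood of $\mu(S)$.
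\end{enumerate}
\end{thm}

\begin{proof}
\emph{Case 1:} Some $Z$-stable module $S$ has $q(S)<0$.

By Lemma \ref{lem: tame stable}, $\theta_s$ is not tame for $s=\mu(S)$. So this holds for all $s$ in an open interval around $\mu(S)$. Suppose that a subinterval $[a,b]$ with $a<b$ contains no slope. By Lemma \ref{lem: HN}, no weight $\theta'$ with $\theta_a\le\theta'\le\theta_b$ has a nonzero semistable module. These weights form a neighborhood of $\theta_{(a+b)/2}$. So $\theta_{(a+b)/2}$ is rigid by Theorem \ref{thm: reduction}(3), hence tame. This contradiction proves (3).

\emph{Case 2:} All $Z$-stable modules have $q\ge0$.

Fix $t\in\RR$. By Lemma \ref{lem: summand}, either the vector of $\theta_t$ lies in $\cI$, or $\theta_t\in\cN(T)$ for some $T\ne0$. In the second case pass to $T^\perp$ and repeat. We arrive at a subcategory $\cW$ in which the vector of $\theta_t$ lies in the closed imaginary cone. The sets $\cN(T)$ are open. So, by Lemma \ref{lem: reduction}, for $s$ near $t$ the $\theta_s$-stable modules are the $\theta_s$-stable objects of $\cW$, and the $\theta_s$-critical objects of $\cW$ are $\theta_s$-critical modules. The latter have $q\ge0$ by \eqref{eq: critical}. Lemma \ref{lem: tame criterion}, applied to a constant sequence, shows that $\theta_s$ is tame on $\cW$.

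Apply Theorem \ref{thm: core} to the connected components $\cA$ of $\cW$. There are two possibilities.

(a) $\theta_t$ vanishes on $\cA$. Then the only stable objects in $\cA$ are its simple objects. These are exceptional and finite in number.

(b) $\cA$ is affine with null root $\eta$, and $\theta_t=b\brk{\eta,\cdot}$ on $\cA$ with $b>0$. Then the stable objects of slope $t=\mu(\eta)$ are the simple regular objects. Finitely many of these are exceptional, and the infinitely many others have dimension vector $\eta$. All other stable objects are preprojective or preinjective, so they are exceptional. An indecomposable $M\in\cA$ has slope $t-b\brk{\eta,M}/w(M)$, and $\brk{\eta,M}$ is bounded. So the slopes can accumulate only at $t$. They do accumulate there. Indeed, indecomposable preinjective objects $M$ lie in $\cT_{\theta_t}$ and have slopes tending to $t$, and by Lemma \ref{lem: HN} each has a stable quotient in $\cA$ with slope in $[\mu(M),t)$.

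All slopes lie between the least and the greatest slope of a simple module. Cover this compact interval by finitely many neighborhoods as above. If (b) occurs we obtain (2). Otherwise we obtain (1).
\end{proof}

\subsection{Sequences of segments}

To get a bound which does not depend on $Z$ we take limits of lines. The direction of a limit may vanish on a subquiver. We deal with this by induction.

Call a sequence of weights \emph{confined} if it lies in a finite union of cluster cones. By Lemma \ref{lem: subquiver}, the restriction of a confined sequence to a full subquiver is confined. In this subsection and the next, the subscript $k$ on a weight is the index in a sequence.

\begin{prop}\label{prop: confined}
Let $\theta_k\ne0$ and $w_k\ge0$ be weights and let $N_k\to\infty$. Assume the following.
\begin{enumerate}
\item If $|s|\le1$ and $S$ is critical for $\theta_k+sw_k$ with $|S|\le N_k$, then $S$ is exceptional.
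\item For each $i$, $w_k(e_i)/\|\theta_k\|$ converges in $[0,\infty]$. The restriction of $(\theta_k)$ to the full subquiver $Q^0$ on the vertices where the limit is $0$ is confined.
\end{enumerate}
Then $(\theta_k)$ has a confined subsequence.
\end{prop}

\begin{proof}
We use induction on $n$ and pass to subsequences freely. When we apply the induction hypothesis, we may therefore assume that the new ratios converge. We may also assume that the restricted weights are nonzero, since the zero sequence is confined. Rescale each pair $(\theta_k,w_k)$ so that $\|\theta_k\|=1$, and assume that $\theta_k\to\theta$. If $Q^0=Q$ there is nothing to prove. So assume that $\|w_k\|\ge\rho>0$.

\emph{Claim:} We may assume that $w_k$ converges to a weight $w$.

Let $w$ be the limit of $w_k'=\rho w_k/\|w_k\|$, and let $Q^1\ne Q$ be the full subquiver on which $w$ vanishes. The restrictions of $\theta_k,w_k$ to $Q^1$ satisfy (1). They satisfy (2), since the new ratio at $i$ can tend to zero only if $i\in Q^0$. By induction we may assume that the restriction of $(\theta_k)$ to $Q^1$ is confined. Then $\theta_k,w_k'$ satisfy (1) and (2), which proves the claim.

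Now $Q^0$ is the subquiver on which $w$ vanishes, and the restriction of $\theta$ to $Q^0$ is rigid.

\emph{Case 1:} $\theta\in\cN(T)$ for a rigid object $T\ne0$.

Choose $0<\epsilon\le1$ so that $\theta_k+sw_k\in\cN(T)$ for $|s|\le\epsilon$ and large $k$. Restrict $\theta_k$ and $\epsilon w_k$ to $T^\perp$. Condition (1) holds there by Lemma \ref{lem: reduction}, with $N_k$ divided by a constant.

We check (2). By Lemma \ref{lem: subquiver} and Theorem \ref{thm: reduction}(2), applied to $Q^0$, the restriction of $(\theta_k)$ to $\overline T{}^\perp$ is confined. This category corresponds to the full subquiver of the quiver of $T^\perp$ given by the simple objects with support in $Q^0$. If the new ratio tends to zero at a simple object $R$ of $T^\perp$, then $w(R)=0$, so $R$ belongs to this subquiver. So (2) holds.

By induction, a subsequence of $(\theta_k)$ is confined on $T^\perp$. By Theorem \ref{thm: reduction}(2) this subsequence is confined.

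\emph{Case 2:} $\theta$ lies in no $\cN(T)$ with $T\ne0$. We show that this is impossible.

Let $v_s$ be the vector of $\theta+sw$. By Lemma \ref{lem: tame criterion} this weight is tame for $|s|\le1$. By Lemma \ref{lem: shifted}(1), $v_0\ge0$. The restriction of $\theta$ to $Q^0$ lies in the relative interior of $C(U)$ for a rigid object $U$ of $Q^0$. Let $R_1,\dots,R_m$ be the $\theta$-stable modules with support in $Q^0$. They are the simple objects of the perpendicular category of $U$ over $Q^0$, so they form an exceptional sequence in a suitable order. Let
\[
\cV=\{M:\Hom(M,R_i)=0=\Ext(M,R_i)\text{ for all }i\}.
\]
Membership in $\cV$ is an open condition. So the function $\ext$ of $\cV$ is the restriction of that of $Q$. We verify the hypotheses of Theorem \ref{thm: core} in $\cV$.

(a) \emph{The vector of $\theta+sw$ in $\cV$ is $v_s$, and this weight is tame on $\cV$ for $|s|\le1$.} Write $v_s=v_s^+-\pi_s$. Each $R_i$ is stable for $\theta+sw$. So Lemma \ref{lem: shifted}(2) gives $\brk{\pi_s,R_i}=0$ and $\ext(v_s^+,\undim R_i)=0=\brk{v_s^+,R_i}$. The first equation says that the projective modules in $\pi_s$ lie in $\cV$. By Theorem \ref{thm: Schofield}, the other equations define a rational polyhedral cone of nonnegative vectors. Its lattice points are the dimension vectors of the objects of $\cV$. So $v_s^+$ is also the module part of $v_s$ in $\cV$, and (a) follows.

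(b) \emph{The vector $v_0$ lies in the closed imaginary cone of $\cV$.} Otherwise it has an exceptional summand $T$ in $\cV$, by Lemma \ref{lem: summand}(1). Then $T$ is also a summand of $v_0$ over $Q$, and $\theta\in\cN(T)$.

(c) \emph{Condition \textup{(2)} of Theorem \ref{thm: core} holds in $\cV$.} The objects of $\cV$ on which $w$ vanishes form the left perpendicular category of $R_1,\dots,R_m$ over $Q^0$. This category contains the underlying modules of the summands of $U$, and its number of simple objects is the number of these summands. So $U$ is a cluster tilting object of it.

Apply Theorem \ref{thm: core} to the connected components of $\cV$ on which $\theta\neq0$. We get $v_0=\sum_{j=1}^r b_j\eta_j$, where $r\ge1$, $b_j>0$ and the $\eta_j$ are the null roots of distinct affine components. In particular $\ext(\eta_j,\eta_1)=0=\brk{\eta_j,\eta_1}$ for all $j$.

A general module of dimension vector $\eta_1$ has $\theta=0$, so it has a $\theta$-critical quotient $S$. By Theorem \ref{thm: Schofield}, $\brk{\eta_j,S}\ge0$ for all $j$. Since $\theta(S)\le0$, all of these numbers are zero. So $S$ is $\theta$-stable, and $q(S)\le\brk{\eta_1,S}=0$ by \eqref{eq: general}. Thus $S$ is not exceptional. In particular it is not one of the $R_i$, so $w(S)>0$. Put $s_k=-\theta_k(S)/w_k(S)$. Then $s_k\to0$, and $S$ is stable for $\theta_k+s_kw_k$ when $k$ is large. This contradicts (1).
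\end{proof}

\subsection{The uniform bound}

Let $\Sigma_k$ be the union of the cluster cones which are reached from $C(\kk Q[1])$ by at most $k$ mutations. This is a finite union. Every cluster cone lies in some $\Sigma_k$, since any two cluster tilting objects are connected by mutations \cite{BMRRT}.

\begin{thm}\label{thm: gap}
There is a number $N$, which can be computed from $Q$, so that every stability function $Z$ satisfies exactly one of the following.
\begin{enumerate}
\item The line of $Z$ lies in $\Sigma_N$, and every $Z$-stable module is exceptional of dimension at most $N$.
\item There are infinitely many nonisomorphic $Z$-stable modules of dimension at most $N$.
\end{enumerate}
\end{thm}

\begin{proof}
The two cases exclude each other, since an exceptional module is determined by its dimension vector. Consider the following statement.
\begin{itemize}
\item[$(*_k)$] If all $Z$-stable modules of dimension at most $k$ are exceptional, then the line of $Z$ lies in $\Sigma_k$.
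\end{itemize}
Suppose that $(*_k)$ fails for every $k$. Let $Z_k$ be a counterexample and let $\theta_k\notin\Sigma_k$ be a weight on its line. Let $w_k$ be a multiple of the imaginary part of $Z_k$ with $w_k(e_i)\ge\|\theta_k\|$ for all $i$. By \eqref{eq: critical}, Proposition \ref{prop: confined} applies to a subsequence, with $Q^0$ empty. So a subsequence of $(\theta_k)$ is confined, which is impossible. Thus $(*_k)$ holds for some $k$.

The weights in $\Sigma_k$ have only finitely many stable modules, all exceptional. Let $N\ge k$ bound their dimensions. If $Z$ satisfies the hypothesis of $(*_k)$, then (1) holds. Otherwise $Z$ has a nonexceptional stable module of dimension at most $N$, and (2) holds by subsection \ref{ss: stability}.

Finally, there is a $Z$-stable module of dimension vector $\beta\ne0$ exactly when $\mu(\beta'')<\mu(\beta)$ for all $\beta\onto\beta''$ with $\beta''\ne0,\beta$. The relation $\onto$ can be computed recursively from Theorem \ref{thm: Schofield}, and $\Sigma_k$ can be computed by mutation. So $(*_k)$ is an explicit first order sentence about real numbers, and it is decidable by Tarski's theorem. We test $k=1,2,\dots$ until it holds. To compute $N$, note that a weight in the relative interior of a face of codimension $m$ has exactly $m$ stable modules, by Theorem \ref{thm: reduction}(1). Their dimension vectors can be found by search.
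\end{proof}

Recall that a maximal green sequence corresponds to a finite path of adjacent cluster cones from $C(\kk Q[1])$ to $C(\kk Q)$ along which the torsion class increases, and that it is determined by its sequence of $c$-vectors \cite{BST}. It is \emph{linear} if this path is traced by the line of a stability function $Z$. The $c$-vectors are then the dimension vectors of the $Z$-stable modules, ordered by slope \cite{I}.

\begin{cor}\label{cor: MGS}
A quiver without oriented cycles has only finitely many linear maximal green sequences, and there is an algorithm which lists them.
\end{cor}

\begin{proof}
A stability function which gives a maximal green sequence has finitely many stable modules. So Theorem \ref{thm: gap}(1) holds for it, and the sequence is a path without repetitions through the finitely many cluster cones of $\Sigma_N$. Whether a given path is traced by such a line is again a first order sentence about real numbers.
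\end{proof}

\subsection{Examples}

We close with the case of periodic trees, a wild quiver with an affine stability function, and an example for the hypotheses of Theorem \ref{thm: core}.

\begin{eg}
Let $Q=\widetilde A_{n-1}^\varepsilon$, with the notation of \cite{ITW}. The weight $\theta_s$ corresponds to an $n$-periodic function $\pi$ with $\pi(j)-\pi(i)=\theta_s(\beta_{ij})$. For $s=\mu(\eta)$ this function has slope zero. The general module of dimension vector $\eta$ is stable exactly when, at this value of $s$,
\[
\pi(b)<\pi(a)\qquad\text{whenever }\varepsilon_a=-\text{ and }\varepsilon_b=+ .
\]
If this holds, $Z$ is of type (2) in Theorem \ref{thm: trichotomy}. If not, $Z$ is of type (1), and its line meets the regions of only finitely many periodic trees.
\end{eg}

\begin{eg}
Let $Q$ be the wild quiver $1\rightrightarrows2\to3\rightrightarrows4$ and suppose that $\mu(e_3)<\mu(e_4)<\mu(e_1)<\mu(e_2)$. A module whose support meets both $\{1,2\}$ and $\{3,4\}$ has a quotient of larger slope. So the stable modules are those of the two Kronecker subquivers. This is type (2), with two null roots and two accumulation points.
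\end{eg}

\begin{eg}
Condition (2) in Theorem \ref{thm: core} cannot be dropped. Let $Q$ be the wild quiver $1\rightrightarrows2\leftarrow3$, let $\xi=(1,1,0)$ and let $w(x)=x_1+x_2$. Then $v_s=(1+s,1+3s,0)$ has support in the Kronecker subquiver, so $\theta_s$ is tame for small $s$. But the simple module at the vertex $3$ is stable along the whole line. This is why we passed to $\cV$ in the proof of Proposition \ref{prop: confined}.
\end{eg}

\end{document}
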